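\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{A factor matching of optimal tail between Poisson processes\\ for an arbitrary cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two independent Poisson processes of unit intensity in $\R^d$, $d\ge3$, and let a measurable function $\varphi$ give the cost of a displacement. Suppose that the volume $V(s)$ of $\{\varphi\le s\}$ is finite for every $s$. We find a factor perfect matching in which a typical point pays more than $s$ with probability at most $(2+C/V(s))e^{-V(s)}$. The constant $C$ depends neither on the dimension nor on the cost, which need not be convex, symmetric or continuous. Even the cheapest available partner costs more than $s$ with probability $e^{-V(s)}$, and the constant 2 cannot be lowered. The proof combines graph containers, a convex optimization problem, and a rounding theorem of Bowen, Kun and Sabok.
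\end{abstract}

\bigskip

Let $\omega_1$ (the red points) and $\omega_2$ (the blue points) be independent Poisson processes of intensity 1 in $\R^d$. A bijection $m:\omega_1\to\omega_2$ is a {\it factor perfect matching} if it is a measurable, translation equivariant function of the two configurations. Tim\'ar \cite{T} proved that for $d\ge3$ there is one with
$$\P\bigl(|m(0)|>r\bigm|0\in\omega_1\bigr)<b\exp(-cr^d),$$
where $b,c>0$ depend on $d$ and the conditioning is in the sense of Palm.

We ask what happens when Euclidean distance is replaced by an arbitrary cost. Suppose that matching $x$ to $y$ costs $\varphi(y-x)$, and write $V(s)=\vol\{\varphi\le s\}$. With probability $e^{-V(s)}$ every blue point costs the origin more than $s$, so no matching has a smaller tail than this. We show that this bound is attained up to an absolute multiplicative constant, for all $s$ at once.

\begin{theorem}\label{main}
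There is an absolute constant $C$ with the following property. Let $d\ge3$, and let $\varphi:\R^d\to\R$ be a Borel function such that $V(s)<\infty$ for every $s$. Then some factor perfect matching $m$ between $\omega_1$ and $\omega_2$ satisfies
\begin{equation}\label{goal}
\P\bigl(\varphi(m(0))>s\bigm|0\in\omega_1\bigr)\le\Bigl(2+\frac{C}{V(s)}\Bigr)e^{-V(s)}
\end{equation}
whenever $V(s)>0$. Conversely, if $V$ is continuous, then every invariant perfect matching, even one that uses extra randomness, has $\limsup_{s\to\infty}e^{V(s)}\,\P(\varphi(m(0))>s\mid0\in\omega_1)\ge2$.
\end{theorem}

In particular, the theorem of \cite{T} holds for every norm in every dimension $d\ge3$, with one absolute constant $b$ and with $c$ equal to the volume of the unit ball.

For Euclidean distance, a tail $b\exp(-cr^d)$ was first obtained with extra randomness by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}. The factor matching of \cite{T} comes from the allocation of Mark\'o and Tim\'ar \cite{MT} and from Theorem \ref{BKS} below. For other costs, the closest results we know are two theorems of Talagrand about finite samples in a cube. In \cite{Ta94} he describes, under regularity conditions, the convex costs for which the average cost stays bounded after a dilation by a constant depending on the cost. Such a dilation multiplies $V$ by a constant, so it loses the rate in \eqref{goal}. In \cite{Ta92} he shows that for any norm the rescaled mean distance is asymptotically at most $1+C(\log d)/d$ times the radius of the ball of volume 1. In our stationary setting, Theorem \ref{main} and Jensen's inequality give $1+C/d$. Tails bounded by a power of the hole probability are known for invariant matchings of perturbed lattices \cite{ESY}, and for Poisson factor matchings on nonamenable transitive unimodular graphs \cite{SY}.

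Our proof cannot use a subdivision into cubes. The sets $\{\varphi\le s\}$ may be scattered, their shapes for different $s$ may be unrelated, and the graph of cheap pairs may look locally like a tree, as it does for Euclidean balls in high dimension. Instead, we first allow longer edges at points that belong to a small violation of Hall's condition. Radii of this kind, and the device of using the least radius in a set, appear in \cite{SY}. These points account for the main term of \eqref{goal}. Next we show that any set that still comes close to violating Hall's condition is almost constant on a large scale. Here we use the graph containers of Kleitman and Winston \cite{KW} and Sapozhenko \cite{S}, a chaining argument based on Maurey's sampling method, and a coupling in the manner of Marton \cite{M}. We apply this to the level sets of the potential in a load balancing problem (compare \cite{H}) and obtain a fractional matching. A second application lets us round it.

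\medskip

A {\it perfect fractional matching} is a nonnegative weight on the edges of a graph whose sum at each vertex is 1. The rounding rests on the following result.

\begin{theorem}[Bowen--Kun--Sabok, \cite{BKS}]\label{BKS}
If a bipartite graphing is hyperfinite and one-ended, and carries an everywhere positive measurable perfect fractional matching, then it has a measurable perfect matching off a null set.
\end{theorem}

We also use the Mecke formula and the Poincar\'e inequality $\operatorname{Var}F(\omega)\le\int\E(F(\omega\cup\{z\})-F(\omega))^2dz$ for Poisson processes \cite{LP}, the Mass Transport Principle, and basic facts on Borel colorings and markers \cite{KM}. The letter $C$ stands for absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$.

We begin by normalizing the cost. For a function $\psi$ whose sublevel sets have finite volume, let $\psi^*(x)$ be the volume of the set of $y$ with $(\psi(y),|y|)\le(\psi(x),|x|)$ in the lexicographic order. Then $\vol\{\psi^*\le t\}=t$ for $t\ge0$, and $\psi(x)>s$ implies $\psi^*(x)\ge\vol\{\psi\le s\}$. Let $j$ increase to infinity so slowly that $\vol\{x:\varphi^*(x)\le t<j(|x|)\}\le1/(1+t)$ for all $t\ge0$, and put $\tau=(\max\{\varphi^*,j(|\cdot|)\})^*$. The set $K_t=\{\tau\le t\}$ is bounded and has volume $t$. Outside a null set, $\varphi>s$ implies $\tau>V(s)-1/(1+V(s))$. Hence \eqref{goal} will follow from
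\begin{equation}\label{goal2}
\P\bigl(\tau(m(0))>t\bigm|0\in\omega_1\bigr)\le(2+C/t)e^{-t}\qquad(t>0).
\end{equation}

View $\omega=\omega_1\cup\omega_2$ as a Poisson process on the union $X$ of a red and a blue copy of $\R^d$, and write $\omega(U)$ for its number of points in $U$. An {\it edge} is a pair $xy$ with $x$ red and $y$ blue, and its {\it length} is $\tau(y-x)$. For $z\in X$ let $K_t(z)$ be the set of points joined to $z$ by an edge of length at most $t$, and let $K_t(A)=\bigcup_{z\in A}K_t(z)$.

\begin{definition}\label{radii}
For an integer $n\ge1$ define a graph $H_n$ on $X$ as follows. Points $z,z'$ of different colors are adjacent if $z'\in K_{100n}(z)$. Points of the same color are adjacent if $\vol(K_{100n}(z)\cap K_{100n}(z'))\ge1$. The neighborhood of a point has volume at most $100n+(100n)^2$. We write $H_n[\omega]$ for the induced graph on $\omega$.

Let $L$ be a large absolute constant, to be fixed in Lemma \ref{step}. Let $v\ge1$ and $n=\lfloor v\rfloor$. A point $x\in\omega$ is {\it $v$-tight} if it belongs to a monochromatic set $A\subset\omega$ (a {\it witness}) that lies within distance $4L$ of $x$ in $H_n[\omega]$ and satisfies
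$$\omega(K_v(A))\le\#A\le L^3n.$$
It is {\it $v$-deficient} if the first inequality can be made strict. Let $r(x)$ and $r^+(x)$ be the suprema of the levels $v$ at which $x$ is deficient and tight, respectively, with $\sup\emptyset=0$. By right continuity, $x$ is not $v$-deficient for $v\ge r(x)$, and not $v$-tight for $v\ge r^+(x)$.

An edge $xy$ of $\omega$ of length $v$ is {\it free} if $v\le\max\{r(x),r(y)\}$. Its {\it capacity} $c(xy)$ is 2 if it is free, $(1+v)^{-4}$ if it is not free but $v\le\max\{r^+(x),r^+(y)\}$, and 0 otherwise.
\end{definition}

To estimate the radii we need a robust Brunn--Minkowski inequality. The use of rearrangement for this purpose follows Szarek and Voiculescu \cite{SV}.

\begin{lemma}\label{BM}
For $a_0,u_0>0$ there is $\gamma\in(0,1/8)$ such that the following holds for all $d\ge3$. Let $K,A,U\subset\R^d$ have volumes $1$, $a\ge a_0$ and $u\le u_0$. If $\vol((x+K)\setminus U)\le\gamma$ for all $x\in A$, then $\sqrt u-\sqrt a\ge1+\gamma$.
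\end{lemma}

\begin{proof}
By Fubini, $a\le2u$. Let $\xi,\xi'$ be independent and uniform in the centered balls of volumes $a$ and 1. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, $\xi+\xi'$ lies in the centered ball of volume $u$ with probability at least $1-\gamma$. With probability $1/8$, both points lie in the outer halves (by volume) of their balls and $\xi\cdot\xi'\ge0$. Thus $u\ge2^{d/2-1}\min\{a,1\}$, which bounds $d$. Counterexamples with $\gamma\to0$ would therefore have a subsequence with $d$ fixed and with limits satisfying both $\sqrt u\le\sqrt a+1$ and $u^{1/d}\ge a^{1/d}+1$. This is impossible for $d>2$ and $a>0$.
\end{proof}

\begin{lemma}\label{tails}
Given $x\in\omega$, for $v>0$ we have
$$\P(r(x)>v)\le(1+C/v)e^{-v},\qquad\P(r^+(x)\ge v)\lesssim(1+v)e^{-v}.$$
The second bound also holds given one more point of $\omega$, of the color opposite to that of $x$.
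\end{lemma}

\begin{proof}
The set $\{x\}$ witnesses deficiency at a level above $v$ only if $\omega(K_v(x))=0$, which has probability $e^{-v}$. A witness at a level in $[n,n+1)$ is also one at level $n$. So it suffices to show, for large integers $n$, that $x$ has a witness of $n$-deficiency with $\#A\ge2$ with probability $O(e^{-n}/n)$, and that $x$ is $n$-tight with probability $O(ne^{-n})$. Write $K=K_n$ and put $x$ at the origin.

Let $s(z)=\vol(K(z)\setminus K(x))$ for $z$ of the color of $x$. Fubini gives $\vol\{s\le n/2\}\le2n$, and $s(iz)\le i\,s(z)$ for positive integers $i$. Taking $i=\lfloor n/2j\rfloor$ and using $d\ge3$, we get $\vol\{s\le j\}\le128j^3/n^2$ for $j\le n/2$. Consider witnesses of deficiency of size $k\le n$ on which $s\le n/2$. Sorting them by the largest value of $s$, we bound their expected number by
$$\sum_{j\ge1}\frac{(128j^3/n^2)^{k-1}}{(k-1)!}\cdot2e^{-n-j+1}\frac{(2n)^{k-1}}{(k-1)!}\lesssim e^{-n}\Bigl(\frac{Ck}n\Bigr)^{k-1}.$$
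For tightness the bound is multiplied by at most $2n$, and an extra point of the opposite color only helps. For a small constant $\alpha>0$, summing over $k\le\alpha n$ gives the required estimates.

We claim that the remaining witnesses occur with probability $O(e^{-(1+\gamma')n})$ for a constant $\gamma'>0$. Each will imply an event described by boundedly many of its points. These are reached from $x$, or from the extra point, by $H_n$-paths of bounded length. By the Mecke formula, at the price of a factor $n^C$, we may regard the paths as deterministic points added to $\omega$. This changes all counts by $O(1)$.

If $\#A\le\alpha n$ and $s(z)>n/2$ for some $z\in A$, then $K(\{x,z\})$ has volume at least $3n/2$ and contains at most $\alpha n$ points. For small $\alpha$ this has probability at most $e^{-1.2n}$.

Suppose that $\#A>\alpha n$. Choose $a_0$ so that a Poisson variable of mean $a_0n$ exceeds $\alpha n/2$ with probability at most $e^{-2n}$, and take $\gamma$ from Lemma \ref{BM} with $u_0=10L^3+1$. Select points $z_1,z_2,\dots\in A$, each adding more than $\gamma n$ to the volume of $U=\bigcup K(z_i)$, until $\vol U\ge10L^3n$ or no such point is left. In the first case the event $\omega(U)\le L^3n$ has probability at most $e^{-2n}$. In the second case $A\subset U^\circ=\{z:\vol(K(z)\setminus U)\le\gamma n\}$, so $\omega(U^\circ)\ge\max\{\alpha n,\omega(U)\}$. If $\vol U^\circ\le a_0n$, this has probability at most $e^{-2n}$. Otherwise, since $U$ and $U^\circ$ have opposite colors, Chernoff's bound and Lemma \ref{BM} bound the probability by
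$$C\exp\bigl(-(\sqrt{\vol U}-\sqrt{\vol U^\circ})^2\bigr)\lesssim e^{-(1+\gamma)n}.\eqno\qedhere$$
\end{proof}

Lemmas \ref{basic}--\ref{smooth} take place on a torus. We fix an integer cutoff $T_*$, use only the levels $v<T_*$ in Definition \ref{radii}, and replace $\R^d$ by a torus whose side is sufficiently large in terms of $\tau$ and $T_*$. Lemma \ref{tails} remains valid there. We let $T<T_*$ be an integer larger than an absolute constant, and $t$ an integer in $[T/100,T]$. The letter $\nu$ denotes error terms of size at most $T^Ce^{-T}$. Exponents of $T$ and the lower bound on $T$ may depend on $L$. The other constants in Lemmas \ref{basic}--\ref{step} do not.

\begin{definition}
Let $\langle\cdot\rangle$ denote expectation divided by the volume of the torus. The {\it density} $\|A\|$ is $\langle\#A\rangle$ for a finite set of points or edges, and $\langle\vol A\rangle$ for a {\it region}, that is, a random Borel subset of $X$. Thus $\|\omega\|=\|X\|=2$. Let $\sigma$ be $1$ on red points and $-1$ on blue points. The value of a function on a finite set means its sum over that set. An edge {\it crosses} a region $E$ if exactly one of its ends is in $E$. Put
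$$\partial_uE=u^{-1}\av{\vol\{\text{edges of length at most $u$ that cross }E\}},\qquad\partial=\partial_t.$$

Let $\omega'$ be an independent copy of $\omega$ and let $\Omega=\omega\cup\omega'$. Unless stated otherwise, random objects are functions of $\omega$ and of auxiliary randomness $\zeta$, which is independent of $(\omega,\omega')$ and which we are free to enlarge. The {\it information} of such an object is $I(\xi)=\Ent(\xi\mid\Omega,\zeta)$, where $\Ent$ is Shannon entropy divided by the volume of the torus. It is subadditive.
\end{definition}

We will use the following consequence of Jensen's inequality:
\begin{equation}\label{DV}
\text{if $\E e^{\Phi_a}\le1$ for every $a$, then $\E\Phi_\xi$ is at most the entropy of the random index $\xi$.}
\end{equation}

\begin{lemma}\label{basic}
(i) Suppose that a random subset $Y$ of a known finite set can be found by asking $n$ adaptive membership questions, where $n$ may be random. Then its entropy per unit volume is at most $s\|Y\|+e^{-s}\langle n\rangle$ for all $s\ge0$.

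(ii) A random function $\psi:X\to[-1,1]$ satisfies
$$\bigl|\av{\psi(\omega)-\textstyle\int\psi}\bigr|\lesssim\bigl(I(\psi)\av{\textstyle\int|\psi|}\bigr)^{1/2}+I(\psi).$$
If $\psi\ge0$, then $\langle\psi(\omega)\rangle\lesssim\langle\int\psi\rangle+I(\psi)$ and $\langle\int\psi\rangle\lesssim\langle\psi(\omega)\rangle+I(\psi)$.

(iii) For any $Y\subset\Omega$, possibly depending on $\omega'$, the vertices and edges of $H_T[\Omega]$ within distance $5L$ of $Y$ have density at most $T^C\|Y\|+\nu$.
\end{lemma}

\begin{proof}
For (i), apply Gibbs' inequality against the law in which each answer is yes with probability $e^{-s}/(1+e^{-s})$. For (ii), note that given $\Omega$ and $\zeta$, the points of $\Omega$ belong to $\omega$ or $\omega'$ according to fair coins. Hoeffding's bound and \eqref{DV} give
$$|\langle\psi(\omega)-\psi(\omega')\rangle|^2\le2I(\psi)\av{|\psi|(\omega)+|\psi|(\omega')}.$$
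Sums over $\omega'$ can be replaced by integrals, because $\psi$ is independent of $\omega'$. Apply this first to $|\psi|$ and then to $\psi$. For (iii), degrees are Poisson with mean at most $T^3$, so the edges at vertices of degree above $T^4$ have density at most $\nu$. Now enlarge $Y$ one step at a time.
\end{proof}

Let $v,v',v''$ be independent and uniform in $K_t$, and let $\ell\le2e^T$ be a positive integer. Let $q_\ell(x,\cdot)$ be the density, on the red copy, of $x+\ell(v-v')$ if $x$ is red, and of $x-v''+\ell(v-v')$ if $x$ is blue. Write $Q_\ell E(x)=\int_Eq_\ell(x,z)\,dz$. Then
\begin{equation}\label{kernel}
q_\ell\le\ell^{-3}/t,\qquad\av{\textstyle\int|1_E-Q_\ell E|}\le5\ell\,\partial E.
\end{equation}
The first bound uses $d\ge3$. For the second, split the translation by $\ell(v-v')$ into $2\ell$ steps, each along a uniform edge of length at most $t$.

\begin{lemma}\label{coarse}
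Let $\partial E\le b$, where $b\ge e^{-T}$. There are regions $E_\ell$, for $\ell=1,2,4,\dots$, with $\|E\sd E_\ell\|\le40\ell b$ and $\Ent(E_\ell\mid\zeta)\lesssim b/\ell^2$. Moreover,
\begin{equation}\label{disc}
\av{\sigma(\omega\cap E)-\textstyle\int_E\sigma}\le b/4+CI(E).
\end{equation}
\end{lemma}

\begin{proof}
Put $E_\ell=\emptyset$ if $\ell b\ge1$, and proceed downwards. Add to $\zeta$ a new Poisson process $\Pi$ of intensity $\lambda=128/(\ell^3t)$ on the red copy. Let $E_\ell$ be the set of $x$ for which
$$Q_\ell E_{2\ell}(x)+\lambda^{-1}\sum_{z\in\Pi}q_\ell(x,z)(1_E-1_{E_{2\ell}})(z)>1/2.$$
Given $E$ and $E_{2\ell}$, the left side has mean $Q_\ell E(x)$, and its variance integrates to at most $\vol(E\sd E_{2\ell})/64$. So \eqref{kernel} and the inequalities of Markov and Chebyshev give $\|E\sd E_\ell\|\le20\ell b+\|E\sd E_{2\ell}\|/4\le40\ell b$. Given $E_{2\ell}$ and $\Pi$, the new region is determined by the subset $\Pi\cap(E\sd E_{2\ell})$ of $\Pi$. By Lemma \ref{basic}(i) with $s=T$, this adds entropy at most $\lambda(80T\ell b+e^{-T})\lesssim b/\ell^2$.

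For \eqref{disc}, write $1_E=(1_E-1_{E_k})+\sum_{\ell\ge k}(1_{E_\ell}-1_{E_{2\ell}})$, multiply by $\sigma$, and apply Lemma \ref{basic}(ii) to each term. The total is at most $C(b/\sqrt k+\sqrt{kbI(E)}+I(E))$. Take for $k$ a large constant power of 2.
\end{proof}

The next lemma says that a region of small entropy cannot be crossed by many more rare edges than an independent region would be.

\begin{lemma}\label{count}
Let $\Gamma$ be a set of edges of $\Omega$ of length at most $T$. Suppose that whether $e\in\Gamma$ is determined by the restriction of $(\omega,\omega')$ to the ball of radius $4L$ around $e$ in $H_T[\Omega]$. Let $\Ent(E\mid\zeta)\le h$, and let $\tilde\Gamma$ be a copy of $\Gamma$ independent of $E$. Then
$$\|\{e\in\Gamma\text{ crossing }E\}\|\le2\|\{e\in\tilde\Gamma\text{ crossing }E\}\|+T^Ch+\nu.$$
\end{lemma}

\begin{proof}
Give the points of $(\omega,\omega')$ independent uniform arrival times in $[0,1]$. Conditionally on $(E,\zeta)$, this process has a predictable intensity $\lambda$. By the likelihood formula for point processes \cite{Br}, its mutual information with $(E,\zeta)$ per unit volume is $\langle\int(\lambda\log\lambda-\lambda+1)\rangle$. This is at most $h$, so $\langle\int(\lambda-1)^2/\max\{\lambda,1\}\rangle\le2h$.

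Delete each point $z$ independently with probability $p(z)=(1-1/\lambda)_+$, and add new points at rate $(1-\lambda)_+$. The resulting process has intensity 1, so by Watanabe's theorem \cite{Br} it is Poisson and independent of $(E,\zeta)$. Use it to define $\tilde\Gamma$. Given the original timed process and $(E,\zeta)$, the added points form a Poisson process on $X$ of some intensity $a\le2$, and $\langle p^2(\Omega)+\int a^2\rangle\lesssim h$.

For $z\in\Omega$, let $\pi(z)$ be $p(z)$ plus the integral of $a$ over the $H_T$-neighborhood of $z$. Apply Cauchy--Schwarz, treating separately the locations with more than $T^4$ neighbors in $\Omega$, to get $\langle\pi^2(\Omega)\rangle\le T^Ch+\nu$. Hence the points with $\pi>T^{-20L}$ or with degree above $T^4$ have density at most $T^Ch+\nu$. By Lemma \ref{basic}(iii), a bound of the same form holds for the edges whose ball contains such a point. For any other edge of $\Gamma$, the sum of $\pi$ over its ball is at most $1/2$. With probability at least $1/2$ its ball is unchanged, and then it belongs to $\tilde\Gamma$.
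\end{proof}

\begin{definition}
Let $S\subset\omega$ be random. An {\it out-edge} of $S$ is an edge of $\omega$ with its red end in $S$ and its blue end outside $S$. An {\it in-edge} has its blue end in $S$ and its red end outside. We call $S$ {\it closed} if no out-edge is free or has length at most $t$. Put
$$D(S)=\av{c(\text{out-edges of }S)-\sigma(S)},\qquad b_u(S)=\inf_E\bigl(\partial_uE+I(E)+\|S\sd(\omega\cap E)\|\bigr).$$
\end{definition}

Thus $D(S)$ is the slack of $S$ in Hall's condition, and $b_u(S)\le2$ measures its boundary. The main step is to bound the boundary by the slack. Put $\kappa=T^{-6}$.

\begin{lemma}\label{step}
For a suitable absolute constant $L$, every closed $S$ admits a closed $S'$ such that
\begin{align}
D(S')+\kappa\|S\sd S'\|&\le D(S)+\nu,\label{one}\\
b_t(S')&\le2D(S')+\tfrac12b_t(S)+\err,\label{two}
\end{align}
where $\err$ denotes a term of the form $T^C\sum_{u=t}^Te^{-u}b_u(S)+\nu$.
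\end{lemma}

\begin{proof}
Let $\ell$ be a large constant power of 2, and put $\eps=\ell^{-2}$, $L=\ell^6$ and $K=K_t$. Put $b=b_t(S)+e^{-T}$, and choose $E$ for which the sum defining $b_t(S)$ is at most $b$. Take $F=E_\ell$ and $F'=E_{\ell'}$ from Lemma \ref{coarse}, where $\ell'$ is of the order of a large power of $T$.

We pass to complements on the blue copy $X_2$. Let $J=S\sd\omega_2$ and $G_0=F\sd X_2$. The out-edges of $S$ are exactly the edges inside $J$, and $\langle\sigma(S)\rangle=\|J\|-1$. An edge crosses $F$ exactly when its ends are on the same side of $G_0$. Let $B_0$ be the set of $z$ such that volume at least $\eps t$ of $K(z)$ lies on the same side of $G_0$ as $z$, and let $G_1=G_0\cup B_0$. By Lemmas \ref{basic}(ii) and \ref{coarse},
\begin{equation}\label{start}
\|J\setminus G_0\|+\partial F+\eps\|B_0\|\lesssim\ell b.
\end{equation}

\step{Exceptional points.}
Call an edge of $\omega$ a {\it link} if it has length at most $t$ or positive capacity. Let $R$ consist of the points with $r^+>T$, the ends of links longer than $T$, and the ends of links that are longer than $t$ and cross $F'$. By Lemma \ref{tails}, the first two kinds have density at most $\nu$, as do all links at points with $r^+>T$. For the remaining links use Lemma \ref{count}, where $\Gamma$ is the set of edges of $\omega$ of length $v\in(t,T]$ with an end that is tight at some level in $[v-1,T]$. Together with Lemma \ref{tails}, it gives
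$$\|R\|\le T^C\Bigl(\sum_{u=t}^Te^{-u}\partial_uF'+b/\ell'^2\Bigr)+\nu.$$
If $E^u$ nearly attains $b_u(S)$, then $\|E^u\sd E\|\lesssim b_u(S)+b$ by Lemma \ref{basic}(ii). Hence $\partial_uF'\le\partial_uE^u+\|E^u\sd F'\|\lesssim b_u(S)+\ell'b$. Since $t\ge T/100$, we can choose $\ell'\le T^C$ so that
\begin{equation}\label{R}
T\|R\|\le b/\ell+\err.
\end{equation}

\step{The container.}
Given $Y\subset J$, call $z\in X$ {\it covered} if $\vol\bigl((K(z)\cap G_1)\setminus K(Y)\bigr)<2\eps t$. The {\it seeds} are the points of $R$, the ends of edges of $\omega$ of length at most $t$ that cross $F'$, and the points of $\omega$ in
$$B(Y)=B_0\cup(F\sd F')\cup\bigl\{z:\vol\bigl(K(z)\cap(B_0\cup K(Y))\bigr)\ge\eps t\bigr\}.$$
Both notions are increasing in $Y$, and the points of $Y$ are covered seeds. To {\it saturate} $Y$, add to it uncovered points of $J$ within distance 2 of a seed in $H_t[\omega]$, one at a time by a fixed rule, until none is left.

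Start by saturating the empty set. Then, as long as possible, choose an uncovered $x\in J$ such that adding $x$ and saturating increases $\#Y$ by at least $L$. Carry this out, and call $x$ a {\it root}. From now on $Y$ is the final set. Let $G$ be the set of covered points of $X\setminus K(Y)$, and let $J_1$ be the set of uncovered points of $J$. Since $S$ is closed, $J\setminus J_1\subset G$. Let $N$ be the set of points outside $J$ that are linked to $J_1$, and put
$$J'=(J\setminus J_1)\cup N,\qquad S'=J'\sd\omega_2.$$

Suppose that $z\in\omega$ is not a seed. If $z\in G_0$, then $z$ is covered. If $z\notin G_0$, then $z$ is uncovered, and indeed
\begin{equation}\label{fresh}
\vol\bigl((K(z)\cap G_0)\setminus K(Y)\bigr)>(1-2\eps)t.
\end{equation}
The links at $z$ have length at most $T$, so they are edges of $H_t$. A link between two points that are not seeds does not cross $F$.

There is no seed within distance 2 of a point $x\in J_1$. Therefore $x\notin G_0$, every $y$ linked to $x$ is a covered point of $G_0\setminus K(Y)$, and every point linked to such a $y$ is uncovered. It follows that
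\begin{equation}\label{inside}
N\subset G\cap G_0,\qquad J'\subset G,\qquad\text{no link joins $N$ to $J'$}.
\end{equation}
In particular $S'$ is closed.

\step{Proof of \eqref{one}.}
Join two points of $J_1$ if they are linked to a common point. Let $A$ be a component of this graph, and let $x\in A$. Adding $x$ to $Y$ and saturating would add a set $Y_x$ of fewer than $L$ points. If $z\in A$ is covered after this, then $\vol(K(z)\cap K(Y_x))\ge t/2$ by \eqref{fresh}. So $z$ has become a seed, and its neighbors in $A$ are covered too. Starting from $x$, we see that this applies to all of $A$. Thus $A$ is contained in the union of the sets
$$O(y)=\{z:\vol(K(z)\cap K(y))\ge t/(2L)\},\qquad y\in Y_x.$$
Each $O(y)$ lies within distance 1 of $y$ in $H_t$, so $A$ has diameter at most $4L$ in $H_t[\omega]$. Also $\vol O(y)\le2Lt$, so the points $y\in\omega$ with $\omega(O(y))>L^2t$ have density at most $\nu$. By Lemma \ref{basic}(iii), the union of the components with $\#A>L^3t$ has density at most $\nu$.

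Now let $\#A\le L^3t$, and let $N_A$ be the part of $N$ linked to $A$. The sets $N_A$ are disjoint. For $v=\max\{t,\min_Ar\}$, some point of $A$ is not $v$-deficient, so $\omega(K_v(A))\ge\#A$. These points are joined to $A$ by edges that are free or have length at most $t$, so they lie outside $J$. Hence $\#N_A\ge\#A$. The same argument with $r^+$ shows that more than $\#A$ points are linked to $A$. So either $\#N_A>\#A$, or a link of capacity at least $(1+T)^{-4}$ joins $A$ to $J\setminus J_1$. In both cases, by \eqref{inside}, replacing $A$ with $N_A$ lowers $c(\text{edges inside }J)-\#J$ by at least $\kappa(\#A+\#N_A)$. For a larger component this estimate fails by at most $2\#A$. This proves \eqref{one}.

\step{The information in the container.}
Let $I=I(F,F',R,Y)$, which is finite. There are at most $\#Y/L$ roots. By Lemma \ref{basic}(i) with $s=T$, naming $R$ and the roots costs at most $T\|R\|+T\|Y\|/L+\nu$. The rest of $Y$ can then be found from $\Omega$. Let $Y'$ be the part found so far, initially the roots. Ask about every point within distance 2 in $H_t[\Omega]$ of $R$, of $\Omega\cap B(Y')$, or of an edge of $\Omega$ of length at most $t$ that crosses $F'$. Update $Y'$ and repeat, never asking twice. By monotonicity this finds all of $Y$.

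We have $\|B(Y)\|\le T^C(b+\|Y\|)$. By Lemma \ref{count}, the crossing edges just used have density at most $T^Cb+\nu$. So by Lemma \ref{basic}(ii) and (iii), the questions have density at most $T^C(b+\|R\|+\|Y\|+I)+\nu$. Apply Lemma \ref{basic}(i) with $s$ a large multiple of $\log T$, and use \eqref{R} and Lemma \ref{coarse}. For large $T$ we get
\begin{equation}\label{info}
I\lesssim b/\ell+t\|Y\|/L+\err.
\end{equation}

\step{Proof of \eqref{two}.}
Put $E'=G\sd X_2$, $W=(\omega\cap G)\setminus J'$ and $\beta=\partial E'+I+\|W\|$. Then $b_t(S')\le\beta$. For a region $U$, let $e(U)=t^{-1}\langle\vol\{\text{edges of length at most $t$ inside }U\}\rangle$. Counting edges gives
\begin{equation}\label{edges}
\partial E'=e(G)+e(X\setminus G),\qquad\|G\|-1=2e(G)-\partial E',
\end{equation}
and the same holds for $F$ and $G_0$. By Lemma \ref{basic}(ii), \eqref{start} and \eqref{inside},
$$\|G\setminus G_0\|\lesssim\|W\|+\|J\setminus G_0\|+I\lesssim\beta+\ell b.$$
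By \eqref{edges}, the same bound holds for $\|G_0\setminus G\|$. Each point added to $Y$ increased the volume of $G_1\cap K(Y)$ by at least $2\eps t$, and this set is disjoint from $G$. Hence $\eps t\|Y\|\lesssim\beta+\ell b/\eps$, and \eqref{info} becomes
\begin{equation}\label{info2}
I\lesssim(\beta+b)/\ell+\err.
\end{equation}

Next we bound $e(G)$. A point $z\in G\setminus G_1$ is covered and is not in $B_0$, so $\vol(K(z)\cap G)<3\eps t$. Thus $e(G)\le e(G')+3\eps\|G\setminus G_0\|$, where $G'=G\cap G_1$. Every $z\in G'$ has $\vol(K(z)\cap G')<2\eps t$. Choose, as a function of $\Omega$ and $G'$, a largest matching $M$ of $\Omega\cap G'$ by edges of length at most $t$. In the corresponding bipartite graph on $\omega'\cap G'$, the weights $1/(\deg x+\deg y)$ form a fractional matching. The Mecke formula and Jensen's inequality therefore give $\|M\|\ge t\,e(G')/(4\eps t+2)$.

For any fixed matching of $\Omega$ with $n$ edges, the number $k$ of its edges inside $\omega$ is binomial with parameters $n$ and $1/4$, so $\E e^{n/7-k}\le1$. Every edge of $M$ inside $\omega$ meets $W$, since $S'$ is closed. By \eqref{DV}, $\|M\|\le7(\|W\|+I)$. Altogether
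$$e(G)\lesssim\eps(\beta+\ell b)\le(\beta+b)/\ell.$$
Finally, apply \eqref{disc} to $E'$ and use \eqref{edges} and \eqref{info2}:
\begin{align*}
-D(S')\le\langle\sigma(S')\rangle&=\|\omega\cap G\|-1-\|W\|\\
&\le2e(G)-\tfrac34\partial E'+CI-\|W\|+\nu\le-\tfrac34\beta+C(\beta+b)/\ell+\err.
\end{align*}
The last $C$ does not depend on $\ell$. Taking $\ell\ge4C$ gives \eqref{two}.
\end{proof}

Iteration gives the statement that we will use twice.

\begin{lemma}\label{smooth}
Let $\theta$ exceed an absolute constant, and suppose that $T=\lceil5\log\theta\rceil<T_*$. There is a deterministic, translation invariant probability kernel $q\le\theta^{-2.7}$ with the following property. Let $\eta\ge\theta^{-5}$. Suppose that $D(S)\le\eta$, and that for every $u\le T$ the out-edges of $S$ of length at most $u$ have density at most $e^u\eta$. Then some region $E$ satisfies
$$\Bigl\langle\sum_{x\in\omega}\Bigl|1_S(x)-\int_Eq(x,z)\,dz\Bigr|\Bigr\rangle\le\theta^{0.96}\eta,\qquad\|E\|\lesssim\|S\|+\theta^{0.96}\eta.$$
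\end{lemma}

\begin{proof}
Let $t_0=\lceil T/100\rceil$ and $M=\max_{t_0\le u\le T}e^{-u}b_u(S)$, with $u$ an integer. Fix $t\in[t_0,T]$. Remove from $S$ the red ends of the out-edges that are free or have length at most $t$. This creates no out-edge, and free edges have capacity 2. So the resulting closed set $S_0$ has $D(S_0)+\kappa\|S_0\sd S\|\le3e^t\eta$.

Define $S_{n+1}=S_n'$ by Lemma \ref{step}, and put $d_n=\|S_n\sd S\|$ and $z_n=b_t(S_n)+2\kappa d_n$. For $n\le2T$, \eqref{one} gives $D(S_n)+\kappa d_n\le3e^t\eta+\nu$. Since $b_u(S_n)\le b_u(S)+d_n$ and $T^Ce^{-t}\le\kappa$, \eqref{two} gives
$$z_{n+1}\le z_n/2+T^C(e^t\eta+M).$$
After $2T$ steps we obtain $b_t(S)\le z_{2T}/\kappa\le T^C(e^t\eta+M)$. Multiply by $e^{-t}$ and maximize over $t$ to get $M\le T^C\eta$. Hence $b_{t_0}(S)\le T^C\theta^{0.05}\eta$. Take a region $E$ that nearly attains $b_{t_0}(S)$, and take $q=q_\ell$ with $t=t_0$ and $\ell=\lceil\theta^{0.9}\rceil$. Both claims follow from \eqref{kernel} and Lemma \ref{basic}(ii).
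\end{proof}

We return to $\R^d$, where densities are taken per unit volume. Let $g(v)=(1+v)e^v$. The {\it price} $w(e)$ of an edge of length $v$ is $1+v$ if it is free and $g(v)$ otherwise. The price of a factor weight $\chi$ on the edges is $\E\bigl(\sum_yw(0y)\chi(0y)\bigm|0\in\omega_1\bigr)$. The price of a factor set of edges is that of its indicator.

\begin{lemma}\label{frac}
There is a factor perfect fractional matching of price at most $C$.
\end{lemma}

\begin{proof}
Fix $\delta_*=2^{-k}$ and $T_*=\lceil5\log(1/\delta_*)\rceil+1$, and work first on a large torus. For weights $\mu\ge0$ on the edges of $\omega$ of length at most $T_*$, put $\rho(z)=\sigma(z)\bigl(1-\sum_{e\ni z}\mu(e)\bigr)$. For $\delta\in[\delta_*,1]$ minimize
\begin{equation}\label{energy}
\sum_eg(\tau(e))\,(\mu(e)-c(e))_++\frac1{2\delta}\sum_{z\in\omega}\rho(z)^2,
\end{equation}
and let $\Phi(\delta)$ be the expected minimum per unit volume. The optimal $\rho$ is unique; take the optimal $\mu$ of least Euclidean norm. Put $f=\rho/\delta$. For $e=xy$, optimality says that $f(x)-f(y)$ is a subgradient at $\mu(e)$ of the term of $e$ in the first sum, viewed as a convex function on $[0,\infty)$. In particular,
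\begin{equation}\label{KKT}
f(x)-f(y)\le g(\tau(e)),\qquad f(x)>f(y)\Rightarrow\mu(e)\ge c(e),\qquad f(x)<f(y)\Rightarrow\mu(e)=0.
\end{equation}
If $\mu(xy)>0$, then $-1\le\rho(y)\le\rho(x)\le1$. Hence $|\rho|\le1$, and the total weight at any point is at most 2.

\step{The variance of $\rho$.}
Insert a point $z$, and let $\mu',\rho',f'$ be the new solution. Let $W$ consist of $z$ and the points where $r$ or $r^+$ changes, and let $U=\{f>f'\}\setminus W$. Subgradients are monotone. So among the edges avoiding $W$, we have $\mu\ge\mu'$ on the out-edges of $U$ and $\mu\le\mu'$ on its in-edges. Therefore $(\rho-\rho')(U)\le4\#W$, and by symmetry $\sum|\rho-\rho'|\le10\#W$.

If the radii of $x$ change, then for some $n$ the point $x$ is within distance $4L+1$ of $z$ in $H_n[\omega\cup\{z\}]$, and is $n$-tight before or after the insertion. Let $W_n$ be the number of such $x$. The size of a ball of this radius has third moment at most $Cn^C$, so $\E W_n^3\lesssim n^C$. Integrating over $z$ and using the Mecke formula, Cauchy--Schwarz and Lemma \ref{tails}, we get $\E W_n\lesssim n^Ce^{-n/2}$. Thus $(\E W_n^2)^{1/2}\lesssim n^Ce^{-n/8}$, and $\E(\#W)^2\le C$.

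For the kernel of Lemma \ref{smooth}, put $h(z)=\sum_x\rho(x)q(x,z)$. It has mean zero, by invariance and because $\int h=\sigma(\omega)$. Since $\int q(x,z)^2dz\le\theta^{-2.7}$, the Poincar\'e inequality gives
\begin{equation}\label{var}
\av{\textstyle\int h^2}\lesssim\theta^{-2.7}.
\end{equation}

\step{The size of $f$.}
Let $a(\theta)=\langle\sum_z|f(z)|1_{|f(z)|>\theta}\rangle$ and $M=\sup_\theta\theta a(\theta)$. We claim that $M\lesssim\delta^{-0.9}$. Choose $\theta\le1/\delta$ with $\theta a(\theta)\ge M/2$, and write $a=a(\theta)$. Then $a(\lambda\theta)\le2a/\lambda$ for all $\lambda>0$. In particular $a\le8\theta+a(4\theta)\le8\theta+a/2$, so $M\le32\theta^2$. We may therefore assume that $\theta$ is large, that $\theta\ge\delta^{-0.45}$ and that $\theta a\ge1$. By exchanging the colors, we may also assume that positive values of $f$ contribute at least half of $a$.

Let $S=\{f>s\}$, with $s$ uniform in $[\theta/2,\theta]$. By \eqref{KKT}, $\sigma(S)=\rho(S)+\mu(\text{out-edges})\ge c(\text{out-edges})$, so $D(S)\le0$. The set $\{f>\theta/2\}$ has density at most $8a/\theta$. Only edges meeting it can be out-edges, and one of length $v$ is an out-edge with probability at most $2g(v)/\theta$. By Lemma \ref{basic}(iii), Lemma \ref{smooth} applies with $\eta=T^Ca/\theta^2$, and its region has $\|E\|\lesssim a/\theta$. Separating the points with $|f|>16\theta$ and using \eqref{var}, we get
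$$\frac a2\le\langle f(S)\rangle\le a(16\theta)+16\theta^{1.96}\eta+\delta^{-1}\av{\textstyle\int_Eh}\le\frac a4+C\delta^{-1}\theta^{-1.35}\sqrt{a/\theta}.$$
Hence $\theta a\lesssim\delta^{-2}\theta^{-2.7}\le\delta^{-0.9}$, as claimed.

It follows that $\langle\sum f^2\rangle=\int_0^{1/\delta}a(\theta)\,d\theta\lesssim\delta^{-0.9}\log(2/\delta)$. Using the minimizer for $\delta$ as a competitor for $\delta/2$, we obtain
$$\Phi(\delta/2)-\Phi(\delta)\le\tfrac\delta2\av{\textstyle\sum f^2}\lesssim\delta^{0.1}\log(2/\delta).$$
The choice $\mu=0$ gives $\Phi(1)\le1$. Summing over dyadic $\delta$ gives $\Phi(\delta_*)\le C$.

\step{The limit.}
Tile $\R^d$ by large cubes with a uniform random offset. In each cube, viewed as a torus, use the minimizer for $\delta_*$. Discard the edges near the faces, which loses a vanishing density as the side grows. On the other edges the torus capacities are at most the true ones. Averaging over the offset gives factor weights $\mu_k\le2$. The first sum in \eqref{energy} has density at most $C$ for them, and the total weight at a typical point tends to 1 in $L^1$ as $k\to\infty$. Since $w\le g(\tau)$, the price of $\mu_k$ is at most $C$ plus the price of $c$. By Lemma \ref{tails}, the latter is at most
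$$C\int_0^\infty(1+v)e^{-v}\bigl(2(1+v)+g(v)(1+v)^{-4}\bigr)\,dv\le C.$$
As $w\ge1+\tau$, no weight escapes to long edges. A weak $L^2$ limit point of the $\mu_k$ is the required fractional matching.
\end{proof}

To use Theorem \ref{BKS} we need a one-ended support whose price is still bounded.

\begin{lemma}\label{round}
There is a factor perfect matching of price at most $C$.
\end{lemma}

\begin{proof}
Under the Palm measure, the complete bipartite graph on $\omega$ is a locally countable graphing. It is hyperfinite because $\R^d$ is amenable \cite{CFW}. By the compactness just used, the factor perfect fractional matchings of least price form a nonempty, weakly compact face of the convex set of all of them. Let $\chi$ be an extreme point of this face.

As in \cite{BKS}, consider the graph of edges with $0<\chi<1$. It has no cycle, since we could perturb $\chi$ in both directions along a factor family of disjoint cycles. It has no vertex of degree 1, and a hyperfinite forest has mean degree at most 2. So it consists of bi-infinite paths, which we call {\it lines}. On a line $\chi=1/2$, since otherwise we could tell the two alternating classes of edges apart and perturb again. Thus the support of $\chi$ has price at most $C$. The number of lines is constant by ergodicity. If there are none, we are done.

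Form a directed graph on $\omega$ with an arc $x\to y$ of price $w(xy)$ for every edge $xy$, and an arc $y\to x$ of price 0 whenever $\chi(xy)>0$. Lines can be traversed in both directions. For each $n\ge1$ we will choose a locally finite factor family of closed walks, each meeting a line, whose edges outside the support of $\chi$ have price at most $2^{-n}$. Let $\mathcal G$ be the union of the support and all these walks. It has price at most $C$, so it is locally finite.

Push a small positive amount around each walk, increasing $\chi$ along arcs from red to blue and decreasing it along the others. Choose the amounts so that the $n$th family changes each weight by at most $2^{-n-2}$. This gives a perfect fractional matching that is positive on all of $\mathcal G$. The finite components of $\mathcal G$ are single edges. The infinite ones contain lines and, by hyperfiniteness, have one or two ends (see \cite{BKS}). By Theorem \ref{BKS}, it suffices to choose the walks so that no component has two ends.

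In a two-ended component, the two rays of every line go to different ends. Indeed, suppose that both go to the same end. For vertices of the line, write $x\prec x'$ if all vertices in some neighborhood of the other end are strictly closer to $x$ than to $x'$. For each $x$ we have $x\prec x'$ for all but finitely many $x'$. So the minimal elements form a finite nonempty subset of the line, contrary to the Mass Transport Principle. In particular, a two-ended component contains only finitely many lines.

\step{Infinitely many lines.}
Two edges $xy$ and $x'y'$ of different lines lie on the closed walk $x\to y'\to x'\to y\to x$. Call an edge of a line {\it good} if it lies on $n$ such walks, leading to $n$ other lines, each with price and Euclidean diameter at most $k_n$. For large $k_n$, the edges of lines that are not good have density at most $2^{-n}$. By the marker lemma, there is a factor set of good edges, of density at most $2^{-n}/(nk_n)$, that meets every line having a good edge. Take $n$ such walks for each of its edges. By Borel--Cantelli, the component of every line in $\mathcal G$ contains infinitely many lines, so it does not have two ends.

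\step{Finitely many lines.}
Consider a directed path of price $p$ between two vertices at distance $k$ on the same line. Call it an {\it $A$-shortcut} if $1+p<k/A$. Its {\it span} is the segment of the line between its ends, including them. We claim that for every $A\ge1$, almost surely every vertex of a line is in the span of an $A$-shortcut.

Suppose not. Pick a line uniformly at random, and let $P$ be the set of its vertices that lie in no such span. It has positive density. For large $\theta$, cut the line into intervals of $k=\lceil16A\theta\rceil$ vertices with a uniform offset, and give the intervals independent fair signs. Let $P_\theta$ be the set of points of $P$ farther than $2A\theta$ from the cuts, so that $\|P_\theta\|\ge\|P\|/2$. Let $\rho$ equal the sign on $P_\theta$ and 0 elsewhere. Take $s$ uniform in $[0,\theta]$, and let $S$ be the set of points at directed distance at most $s$ from $\{\rho=1\}$, distance being measured by price. A path between points of $P_\theta$ in different intervals is not a shortcut, so its price is at least $4\theta-1$. Hence $\langle\rho(S)\rangle=\|P_\theta\|/2\ge\|P\|/4$.

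No in-edge of $S$ has $\chi>0$, so $\langle\sigma(S)\rangle\ge0$ by mass transport. An edge of length $v$ is an out-edge with probability at most $g(v)/\theta$. So the out-edges of length at most $u$ have density at most $ug(u)/\theta$, and by Lemma \ref{tails}
$$D(S)\lesssim\int_0^\infty(1+v)e^{-v}\min\{1,g(v)/\theta\}\,dv\lesssim(\log\theta)^3/\theta.$$
Restrict $S$ and $\rho$ to a very large cube, viewed as a torus, and treat the outside configuration as auxiliary randomness. Boundary effects vanish as the cube grows, so Lemma \ref{smooth} applies with $\eta=C(\log\theta)^3/\theta$. For $h(z)=\sum_x\rho(x)q(x,z)$, independence of the signs gives $\langle\int h^2\rangle\le2k\theta^{-2.7}$. Therefore
$$\|P\|/4\le\theta^{0.96}\eta+\av{\textstyle\int_Eh}\le\theta^{0.96}\eta+2\sqrt k\,\theta^{-1.35}.$$
The right side tends to 0 as $\theta\to\infty$. This contradiction proves the claim.

Now let $A=2^{n+2}$. Choose one $A$-shortcut for each possible span up to some length, so large that the vertices of lines left outside these spans have density at most $2^{-n}$. Discard redundant spans, one class of a Borel coloring of their overlap graph at a time, until every vertex is in at most two spans. The sum of $1+p$ over the remaining shortcuts has density at most $4/A=2^{-n}$. Close each of them along its span to get the $n$th family of walks.

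A shortcut has at most $2(1+p)$ vertices. By Borel--Cantelli, every point lies on only finitely many of the chosen shortcuts, while every vertex of a line is in infinitely many of their spans. So no finite set separates the two rays of a line in $\mathcal G$, and no component has two ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m$ be the matching of Lemma \ref{round}, and condition on $0\in\omega_1$. If the matching edge at 0 is free and longer than $t$, then $r(0)>t$ or $r(m(0))>t$. By mass transport $m(0)$ is a typical blue point, so by Lemma \ref{tails} this has probability at most $2(1+C/t)e^{-t}$. If the edge is longer than $t$ and not free, then its price exceeds $g(t)$, which has probability at most $C/g(t)$. This proves \eqref{goal2}, and with it \eqref{goal}.

For the converse, let $V$ be continuous and measure lengths by $V\circ\varphi$, whose sublevel set at $t$ has volume $t$. For an invariant perfect matching, let $p(t)$ be the density of its edges longer than $t$. Call a point {\it isolated} if it has no edge of length at most $t$ to a point of $\omega$. The isolated points of each color have density $e^{-t}$, and they are all matched by edges longer than $t$. By the Mecke formula, the edges of length at most $2t$ with both ends isolated have density $te^{-2t}$. Hence
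$$p(t)\ge2e^{-t}-te^{-2t}-p(2t).$$
If $\limsup e^tp(t)<2$, then $p(2t)=O(e^{-2t})$, and this inequality gives a contradiction.
\end{proof}

\begin{remark}
The assumption $d\ge3$ is necessary: for $d\le2$, the Euclidean matching distance has an infinite moment of order $d/2$ in every invariant perfect matching \cite{HPPS}. Costs that take the value $+\infty$ are not covered by our proof, because Lemma \ref{round} needs edges of finite length between different lines.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, Perfect matchings in hyperfinite graphings, arXiv:2106.01988.

\bibitem{Br} P. Br\'emaud, {\it Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, An amenable equivalence relation is generated by a single transformation, {\it Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{ESY} D. Elboim, Y. Spinka and O. Yakir, Optimal matchings of randomly perturbed lattices, arXiv:2506.16873.

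\bibitem{H} B. Hajek, Balanced loads in infinite networks, {\it Ann. Appl. Probab.} 6 (1996).

\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Poisson matching, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{KM} A. S. Kechris and B. D. Miller, {\it Topics in Orbit Equivalence}, Springer, 2004.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, {\it Discrete Math.} 41 (1982).

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, second edition, American Mathematical Society, 2001.

\bibitem{MT} R. Mark\'o and \'A. Tim\'ar, A Poisson allocation of optimal tail, {\it Ann. Probab.} 44 (2016).

\bibitem{M} K. Marton, A measure concentration inequality for contracting Markov chains, {\it Geom. Funct. Anal.} 6 (1996).

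\bibitem{S} A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, {\it Metody Diskret. Analiz.} 45 (1987).

\bibitem{SY} Y. Spinka and O. Yakir, Optimal factor matchings for point processes on non-amenable unimodular graphs, arXiv:2601.08983.

\bibitem{SV} S. J. Szarek and D. Voiculescu, Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality, {\it Comm. Math. Phys.} 178 (1996).

\bibitem{Ta92} M. Talagrand, Matching random samples in many dimensions, {\it Ann. Appl. Probab.} 2 (1992), 846--856.

\bibitem{Ta94} M. Talagrand, The transportation cost from the uniform measure to the empirical measure in dimension $\ge3$, {\it Ann. Probab.} 22 (1994), 919--959.

\bibitem{T} \'A. Tim\'ar, A factor matching of optimal tail between Poisson processes, arXiv:2106.04524.

\end{thebibliography}

\end{document}
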